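\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\Kbar{\overline{K}}
\def\Aut{\mathrm{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\subjclass[2020]{11R32, 37P15, 37P30}

\begin{document}

\title[Open Arboreal Galois Representations]{Open Image Theorems for Arboreal Galois Representations Hold in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial of degree $d\geq 2$ over a number field. Suppose that $f$ has doubly transitive monodromy, that a conjugate of $f$ reduces to $X^d$ at a prime not dividing $d$, and that $f$ has exactly one wandering critical point of even local degree, which is simple. We prove that the arboreal Galois representation of $f$ has open image at every preperiodic point which is neither periodic nor postcritical. We assume no Diophantine conjecture and nothing about the irreducibility of the iterates. We also construct a family of such polynomials of dimension $\lfloor d/2\rfloor$ in moduli, swept out by lines on which almost every integer specialization has a surjective representation.
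\end{abstract}
\maketitle

\section{Introduction}\label{intro}

By a theorem of Serre \cite{Serre72}, the Galois action on the torsion of an elliptic curve without complex multiplication is as large as it can be, up to finite index. The torsion points of a polynomial are its preperiodic points. This note proves a counterpart of Serre's $\ell$-adic theorem for them.

We first fix notation. Let $K$ be a number field with absolute Galois group $G_K$, let $f\in K[X]$ have degree $d\geq 2$, and write $f^{\circ k}$ for its $k$-th iterate. A point of $\Kbar$ is \emph{preperiodic} if its forward orbit is finite, \emph{strictly preperiodic} if in addition it is not periodic, and \emph{wandering} if its forward orbit is infinite. It is \emph{postcritical} if it equals $f^{\circ k}(c)$ for a root $c$ of $f'$ and some $k\geq 1$. The \emph{local degree} of $f$ at $c$ is the multiplicity of $c$ as a root of $f(X)-f(c)$. If $\alpha\in K$ is not postcritical, then
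$$T_{\alpha}:=\coprod_{k=0}^{\infty}\{x\in\Kbar : f^{\circ k}(x)=\alpha\}$$
is a regular, $d$-branching rooted tree, in which the parent of $x$ is $f(x)$. The action of $G_K$ gives the \emph{arboreal Galois representation}
$$\rho_{f,\alpha}:G_K\rightarrow \Aut(T_\alpha).$$

Odoni introduced these representations to study the primes dividing a polynomial orbit \cite{OdoniPrime,OdoniGalois}. When $\rho_{f,\alpha}$ has open image, an orbit which misses $\alpha$ also misses it modulo all primes outside a set of density zero; see \cite{JonesSurvey}. Odoni showed that the generic polynomial has a surjective representation, and he conjectured that every Hilbertian field of characteristic $0$ has a surjective specialization in every degree. After Looper settled prime degrees over $\Q$ \cite{Looper}, Specter proved the conjecture for all number fields \cite{Specter}. Many cases were obtained independently by Benedetto and Juul \cite{BJ} and by Kadets \cite{Kadets}. For general Hilbertian fields the conjecture is false \cite{DK}.

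These results supply examples, with a polynomial and a base point chosen to suit one another. One expects more: the image should be open unless there is a geometric reason against it, and it should usually be everything. Two difficulties stand in the way. The first is that the number of irreducible factors of $f^{\circ k}-\alpha$ is not known to be bounded in general. This property, \emph{eventual stability} \cite{JL}, is a hypothesis even in the finite index theorems for cubic polynomials that assume the $abc$ conjecture and Vojta's conjecture \cite{BT,JKLMTW}. The second, pointed out in \cite{JonesSurvey}, is that different critical orbits may meet $\alpha$ modulo the same prime. We overcome both for polynomials satisfying the following hypotheses.

\begin{enumerate}[label=(H.\arabic*),ref=H.\arabic*]
\item\label{H1} The polynomial $(f(X)-f(Y))/(X-Y)$ is irreducible over $\Kbar$. Equivalently, the geometric monodromy group of $f$ is doubly transitive.
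\item\label{H2} Over some finite extension of $K$, there is a prime $\p\nmid d$ and an affine conjugate of $f$ which has $\p$-integral coefficients and is congruent to $X^d$ modulo $\p$.
\item\label{H3} Exactly one critical point $\gamma$ of even local degree is wandering, and the local degree at $\gamma$ is $2$.
\end{enumerate}
Nothing is asked of the critical points of odd local degree. There may be any number of them, and they may all wander.

\begin{theorem}\label{open}
Let $f\in K[X]$ satisfy \eqref{H1}--\eqref{H3}. If $\alpha\in K$ is strictly preperiodic and not postcritical, then the image of $\rho_{f,\alpha}$ has finite index in $\Aut(T_\alpha)$.

More generally, let $\alpha_1,\dots,\alpha_s\in K$ be distinct points of this kind, none lying in the forward orbit of another. Then the image of
$$G_K\rightarrow \Aut(T_{\alpha_1})\times\dots\times\Aut(T_{\alpha_s})$$
has finite index.
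\end{theorem}

The hypotheses persist when $K$ is enlarged, so the theorem decides the question at every preperiodic point in $\Kbar$. Indeed, the two exclusions are necessary: above a periodic point the Galois group fixes a branch, and above a postcritical point the tree is not regular.

Our second theorem produces many such polynomials and shows that surjectivity is the rule among them. Write $d=2m+2+\epsilon$ with $\epsilon\in\{0,1\}$. For a monic polynomial $g\in K[X]$ of degree $m$, put
\begin{equation}\label{family}
\gamma_g:=\frac{\int_0^1x^{\epsilon+1}g(x)^2\,dx}{\int_0^1x^{\epsilon}g(x)^2\,dx},
\qquad
F_g(X):=d\int_0^X x^{\epsilon}(x-\gamma_g)\,g(x)^2\,dx.
\end{equation}
Then $F_g$ is monic of degree $d$, and $F_g(0)=F_g(1)=0$. We call $g$ \emph{admissible} if $\gamma_g$ is defined, $g(\gamma_g)F_g(\gamma_g)\neq 0$, the polynomial $F_g$ satisfies \eqref{H1}, and $1-\gamma_g$ is not a square in $K$. If $d\geq 4$, every $g$ outside a thin set is admissible. If $d\leq 3$, the polynomial $g=1$ is admissible unless $d$ is a square in $K$. See Lemma~\ref{admissible}.

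\begin{theorem}\label{density}
Let $g$ be admissible. For a set of integers $\lambda$ of density one, the polynomial $f=\lambda F_g$ satisfies \eqref{H1}--\eqref{H3}, and $\rho_{f,1}:G_K\rightarrow\Aut(T_1)$ is surjective.
\end{theorem}

The moduli space of degree $d$ polynomials has dimension $d-1$, and the polynomials $\lambda F_g$ sweep out a subvariety of dimension $\lfloor d/2\rfloor$. By comparison, the polynomials $X^a(X-A)^{d-a}+A$ of \cite{Specter} lie on finitely many curves. We do not reach the whole moduli space, and we do not treat wandering base points. In particular, we do not prove that almost all polynomials of degree $d$ have a surjective representation.

The result closest to Theorem~\ref{open} is due to Han and Tucker \cite{HT}. They prove a finite index theorem at strictly preperiodic points of $X^q+c$, where $q$ is a prime power and $0$ wanders. Their groups are built from cyclic groups, and have infinite index in $\Aut(T_\alpha)$ when $q>2$. Before that, Jones treated quadratic polynomials with irreducible iterates at a strictly preperiodic point \cite{JonesDensity}, and Looper treated a family of trinomials in each prime degree \cite{Looper}. In the direction of Theorem~\ref{density}, Stoll has proved surjectivity for $X^2+a$ at its critical point for a positive proportion of $a\in\Q$ \cite{Stoll}.

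Several of our tools are borrowed. The use of a strictly preperiodic base point, together with Siegel's theorem or a congruence, to find a newly ramified prime at each level comes from \cite{OdoniPrime,JonesDensity}. The plan of combining a transitive element, a primitivity statement and transpositions follows \cite{Looper,Specter}. Equidistribution of small points was applied to arboreal representations in work on abelian images, such as \cite{AP,FOZ}. Polynomials whose derivative is nearly a square go back to Hilbert's realization of the alternating groups, and the height argument of Lemma~\ref{uniform} is a form of Runge's method.

The paper has three further sections. Section~\ref{sec 2} gives a criterion for a group of tree automorphisms to be open. Instead of a transposition at each level, it asks for a product of an odd number of transpositions with sparse support. This is what survives when a critical orbit of odd local degree shares a prime with the orbit of $\gamma$. Section~\ref{sec 3} verifies the criterion and proves Theorem~\ref{open}. Transitivity and primitivity are obtained there from the curve $f(X)=f(Y)$, whose off-diagonal part is irreducible but breaks into lines modulo $\p$. Section~\ref{sec 4} makes each step uniform in the family \eqref{family} and proves Theorem~\ref{density}.

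\section{Recognizing Open Subgroups}\label{sec 2}

Let $T$ be a disjoint union of finitely many regular, $d$-branching rooted trees, and let $\Aut(T)$ be the product of their automorphism groups. The roots have height $0$. For a vertex $u$, let $T_u$ be the tree formed by $u$ and its descendants. If $G\leqslant\Aut(T)$, let $G_u$ be the stabilizer of $u$. As in \cite{Specter}, let $\Gamma(k)$ be the subgroup fixing every vertex of height at most $k$. We identify $\Gamma(k-1)/\Gamma(k)$ with a product of copies of $S_d$, one for each vertex of height $k-1$. The \emph{support} of an element of this product is the set of vertices at which its component is non-trivial.

A set $\Sigma$ of vertices of height $k-1$ is \emph{sparse} if every vertex of height less than $k-1$ has a child $y$ with $\Sigma\cap T_y=\emptyset$. A \emph{$k$-marker} is an element of $\Gamma(k-1)$ whose image in $\Gamma(k-1)/\Gamma(k)$ has a sparse support $\Sigma$ of odd cardinality, and is a transposition at each vertex of $\Sigma$. It lies \emph{above} $u$ if $\Sigma\subseteq T_u$.

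\begin{lemma}\label{criterion}
Let $G\leqslant\Aut(T)$ be a closed subgroup and let $N\geq0$. Assume that for every vertex $u$ of height at least $N$:
\begin{enumerate}
\item\label{C1} some element of $G_u$ acts transitively on every level of $T_u$, and
\item\label{C2} $G_u$ acts primitively on the children of $u$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[label=(\alph*),ref=\alph*]
\item\label{Ca} Suppose that for every vertex $u$, the group $G$ contains a $k$-marker above $u$ for all sufficiently large $k$. Then $G$ is open.
\item\label{Cb} Suppose that $T$ is a single tree, $N=0$, and $G$ contains a $k$-marker for every $k\geq1$. Then $G=\Aut(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_k$ be the image of $G\cap\Gamma(k-1)$ in $\Gamma(k-1)/\Gamma(k)$. It is normalized by $G$. Because $G$ is closed, it contains $\Gamma(k_0)$ as soon as $P_k=\Gamma(k-1)/\Gamma(k)$ for all $k>k_0$.

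If $d=2$, the support of a marker above a vertex $u$ is a single point. Taking $u$ of height $N$ and conjugating by the element in Hypothesis~\ref{C1} proves both assertions. Assume from now on that $d\geq3$.

\medskip
\noindent\emph{Step 1. Let $u$ have height $N$, and suppose $G$ contains a $k$-marker $\tau$ above $u$. Then $P_k$ contains the factor $A_d$ at every vertex of height $k-1$ in $T_u$.}

Let $X$ be the set of these vertices, and let $\Sigma\subseteq X$ be the support of $\tau$. Choose $\sigma\in G_u$ as in Hypothesis~\ref{C1}. For $x\in X$, define
$$B(x):=\bigcap_{g\in G,\ x\in g\Sigma} g\Sigma.$$
The element $\sigma$ permutes these sets transitively, so they lie in $X$ and have the same size. If $y\in B(x)$, then $B(y)\subseteq B(x)$, and hence $B(y)=B(x)$. Thus they form a $G_u$-invariant partition of $X$.

Fix $x\in\Sigma$. We claim that $B(x)=\{x\}$. The permutation of $X$ induced by $\sigma$ generates a simply transitive cyclic group whose order is a power of $d$, and $B(x)$ is an orbit of one of its subgroups. If that subgroup is non-trivial, it has an element of prime order. This element lies in the subgroup of order $d$, whose orbits are the sets of siblings. So $B(x)$ contains a sibling of $x$ other than $x$. Hypothesis~\ref{C2}, applied to the parent of $x$, then shows that $B(x)$ contains all $d$ children of that parent. As $B(x)\subseteq\Sigma$, this contradicts sparseness. The claim follows.

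A primitive group containing a transposition is the full symmetric group. So $G_x$ induces $S_d$ on the children of $x$. The projection of $P_k$ at $x$ is a normal subgroup containing a transposition, and therefore it is also $S_d$.

Suppose $\eta\in P_k$ is a transposition or a $3$-cycle at $x$, and that its support contains some $y\neq x$. By the claim, there is a conjugate $\tau'$ of $\tau$ whose support contains $x$ but not $y$. Conjugation by $P_k$ does not change the support of $\tau'$, and it lets us make the component of $\tau'$ at $x$ any transposition we like. We choose it so that the commutator $[\eta,\tau']$ is a $3$-cycle at $x$. The support of this commutator is contained in that of $\eta$ and omits $y$. Starting from $\tau$ and repeating, we reach a transposition or a $3$-cycle supported at $x$ alone. Its conjugates under $P_k$ and the powers of $\sigma$ generate a group containing $\prod_{X}A_d$.

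\medskip
\noindent\emph{Step 2. Let $k>M\geq N$, and suppose that $P_j$ contains all of its factors $A_d$ for $M<j\leq k$. Let $u$ have height $M$, and suppose $G$ contains a $k$-marker above $u$. Then $P_k$ contains the factor $S_d$ at every vertex of height $k-1$ in $T_u$.}

We begin with the following observation.
\begin{enumerate}
\item[$(\star)$] Let $y$ have height $i$, where $M\leq i\leq k-2$. Every even permutation of the children of $y$ is induced by an element of $G\cap\Gamma(i)$ that fixes all vertices of height $k-1$ outside $T_y$.
\end{enumerate}
Indeed, the index of the image of $G\cap\Gamma(i)$ in $\Gamma(i)/\Gamma(k-1)$ is a power of $2$. So this image contains a Sylow $3$-subgroup of $\Gamma(i)/\Gamma(k-1)$. The latter group is a direct product indexed by the vertices of height $i$, and a Sylow subgroup of a direct product is a product of Sylow subgroups. Hence the group of permutations induced in the manner of $(\star)$ contains a Sylow $3$-subgroup of $S_d$, and in particular a $3$-cycle. It is normalized by $A_d$, so it contains $A_d$.

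Let $X$ be the set of vertices of height $k-1$ in $T_u$. Let $U\subseteq\F_2^X$ be the space of sign vectors of the elements of $P_k$ supported in $X$, and let $C$ be its orthogonal complement. Both are $G_u$-invariant, and we must show that $C=0$. The space $U$ contains the indicator function $w$ of the support $\Sigma$ of our marker.

We show by descending induction on $i=k-1,\dots,M$ that every $c\in C$ is constant on $X\cap T_y$ for every $y\in T_u$ of height $i$. This is trivial for $i=k-1$. Assume it for $i+1$. Since $|\Sigma|$ is odd, there is a vertex $y$ of height $i$ with $|\Sigma\cap T_y|$ odd. Let $y_1,\dots,y_d$ be its children, and define $e\in\F_2^d$ by $e_j=|\Sigma\cap T_{y_j}| \bmod 2$. Some entry of $e$ is $1$, and by sparseness some entry is $0$. If $\pi$ is a $3$-cycle on three indices at which $e$ is not constant, then $\pi e-e$ has exactly two non-zero entries, say at $j$ and $j'$. Choose $g$ inducing $\pi$ as in $(\star)$. Writing $c_j$ for the value of $c\in C$ on $X\cap T_{y_j}$, we obtain
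$$0=\langle c,\,gw-w\rangle=c_j+c_{j'}.$$
The relation ``$c_j=c_{j'}$ for all $c\in C$'' is a $G_y$-invariant equivalence relation on the children of $y$, and we have just seen that it relates two distinct children. By Hypothesis~\ref{C2}, it has a single class. So every $c\in C$ is constant on $X\cap T_y$. As $G_u$ is transitive on the vertices of height $i$ in $T_u$, the induction is complete.

Taking $i=M$, we find that every $c\in C$ is constant on $X$. Since $\langle c,w\rangle=0$ and $|\Sigma|$ is odd, $c=0$.

\medskip
We can now conclude. For \eqref{Cb}, apply the two steps with $M=N=0$. For \eqref{Ca}, choose $M\geq N$ so that for every $k>M$ there is a $k$-marker above each vertex of height $N$. By Step~1, the group $P_k$ contains all of its factors $A_d$ for $k>M$. For all large $k$ there is also a $k$-marker above each vertex of height $M$, and Step~2 gives $P_k=\Gamma(k-1)/\Gamma(k)$.
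\end{proof}

\section{Open Representations}\label{sec 3}

This section is the proof of Theorem~\ref{open}. We apply Lemma~\ref{criterion} to the image of $G_K$ acting on the disjoint union of the trees $T_{\alpha_i}$. We are free to replace $K$ by a finite extension and $f$ by an affine conjugate. So we assume that $K$ contains a primitive $d$-th root of unity $\zeta$ and all critical points of $f$, and that
$$f\equiv X^d \pmod \p$$
for a prime $\p\nmid d$ of $K$. Fix an embedding $\Kbar\subseteq\Kbar_\p$. We write $|\cdot|$ for the resulting absolute value, and we regard $G_{K_\p}$ as a subgroup of $G_K$. For non-zero $x$ and $y$, write $x\sim y$ if $|x/y-1|<1$.

\medskip

We first check Hypotheses~\ref{C1} and~\ref{C2} of Lemma~\ref{criterion}. These concern one tree at a time. Until Lemma~\ref{primitive} is proved, let $\alpha\in K$ be any point which is neither periodic nor postcritical. Distinct vertices of $T_\alpha$ are then distinct algebraic numbers. A \emph{branch} is an infinite path starting at the root. The branches form a compact space with a uniform probability measure.

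A \emph{sibling pair} is an ordered pair $(x,x')$ of distinct vertices with the same parent. Call it \emph{adjacent} if $x\sim\zeta x'$. We will show that a Galois orbit of sibling pairs of large height contains many adjacent pairs, and that the failure of either hypothesis would produce one that does not.

We use the equidistribution theorem for small points in the following form \cite[\S4]{CL}, \cite{Yuan}. Let $\pi:C\rightarrow\P^1$ be a non-constant morphism from a smooth, projective, geometrically irreducible curve over $K$. Let $P_i\in C(\Kbar)$ be distinct points with $\hat h_f(\pi(P_i))\rightarrow0$, where $\hat h_f$ is the canonical height. Then the Galois orbits of the $P_i$ equidistribute on the Berkovich curve $C^{an}_\p$ with respect to $\pi^*\mu_{f,\p}/\deg\pi$, where $\mu_{f,\p}$ is the canonical measure. (One applies the cited theorem to the pull-back of $\mathcal{O}(1)$ with its canonical metric.) Since $f$ has good reduction at $\p$, the measure $\mu_{f,\p}$ is the point mass at the Gauss point, and $\pi^*\mu_{f,\p}$ gives positive mass to each point above it.

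\begin{lemma}\label{adjacent}
Let $Z_i$ be a non-empty, $G_K$-stable set of sibling pairs of height $k_i$, where $k_1<k_2<\cdots$. Then the proportion of adjacent pairs in $Z_i$ does not tend to $0$.
\end{lemma}

\begin{proof}
Replacing $Z_i$ by an orbit in which the proportion is least, we may assume it is a single orbit. Put $\Delta(X,Y)=(f(X)-f(Y))/(X-Y)$. By \eqref{H1}, the curve $\Delta=0$ is geometrically irreducible. Let $C$ be its smooth projective model and let $\pi$ be the function $X$. Apart from at most finitely many singular points, sibling pairs are points of $C$. A vertex $x$ of height $k$ has $\hat h_f(x)=d^{-k}\hat h_f(\alpha)$. So the equidistribution theorem applies to the $Z_i$.

Modulo $\p$, we have
$$\Delta(X,Y)\equiv\prod_{j=1}^{d-1}(X-\zeta^jY),$$
and the factors are distinct. By Hensel's lemma, $\Delta(X,\cdot)$ has a root $Y$ with $|X/Y-\zeta|<1$ in the completion of $K_\p(X)$ for the Gauss norm. This root defines a point of $C_\p^{an}$ above the Gauss point. The continuous function
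$$\theta:=\max\{0,\ 1-|X/Y-\zeta|\}$$
is positive there, so it has positive integral for the limit measure. It is at most $1$, and it vanishes at the sibling pairs that are not adjacent. The lemma follows.
\end{proof}

Call a vertex $y$ \emph{cyclic} if some element of the local group $G_{K_\p}$ fixes $y$ and acts transitively on every level of $T_y$. The descendants of a cyclic vertex are cyclic.

\begin{lemma}\label{local}
There is an integer $N_0$, and there are finitely many closed sets of branches $B_1,\dots,B_J$, each of measure zero, with the following properties.
\begin{enumerate}
\item\label{L1} Every branch outside $B_1\cup\dots\cup B_J$ passes through a cyclic vertex.
\item\label{L2} If the two members of a sibling pair of height greater than $N_0$ lie on branches belonging to the same $B_j$, then the pair is not adjacent.
\item\label{L3} Let $y$ be a cyclic vertex of height at least $N_0$. A block for the action of $G_{K(y)}$ on the children of $y$ which contains an adjacent pair consists of all the children.
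\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0<r<1$ so that the coefficients of $f-X^d$ have absolute value at most $r$. The disk $D=\{|x|\leq r\}$ is mapped into itself by $f$, and $|f(x)-f(x')|\leq r|x-x'|$ on $D$. If $\alpha$ belonged to $f^{\circ k}(D)$ for all $k$, then so would $f(\alpha)$, and we would get $f(\alpha)=\alpha$. Hence there is an $N_0$ such that $|u|>r$ for every vertex $u$ of height at least $N_0$.

Let $u$ be such a vertex, and let $z^d=u$. The polynomial $u^{-1}f(zX)-1$ has integral coefficients and reduces to $X^d-1$. So the relation $\sim$ matches the children of $u$ bijectively with the $d$-th roots of $u$. By induction, it identifies $T_u$ with the tree of $d$-power roots of $u$. This identification commutes with $G_{K_\p(u)}$.

Since $\zeta\in K$, an element of $G_{K_\p}$ which fixes $y$ and is transitive on its children acts on the $d$-th roots of $y$ as multiplication by a primitive $d$-th root of unity. Every block therefore corresponds to a coset of a subgroup of $\langle\zeta\rangle$. This proves \eqref{L3}.

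Now let $u$ have height exactly $N_0$. Choose compatible $d^i$-th roots $z_i$ of $u$ and compatible primitive $d^i$-th roots of unity $\zeta_i$. The map $t\mapsto(z_i\zeta_i^t)_i$ identifies the branches through $u$ with
$$R:=\varprojlim\Z/d^i\Z=\prod_{\ell\mid d}\Z_\ell.$$
Let $\phi\in G_{K_\p(u)}$ be a positive power of a Frobenius element, chosen to act on the residue field as the $q$-th power map with $q\equiv1\pmod{d^2}$. It acts on $R$ by $t\mapsto qt+b$ for some $b\in R$. For each prime $\ell\mid d$, let $B_{u,\ell}$ be the set of $t$ for which the $\ell$-component of $(q-1)t+b$ vanishes. We take the $B_j$ to be these sets, as $u$ and $\ell$ vary.

All elements of $B_{u,\ell}$ have the same $\ell$-component, so this closed set has measure zero. For the same reason, if siblings $x$ and $x'$ lie on branches in $B_{u,\ell}$, then $x/x'$ is congruent to a root of unity of order prime to $\ell$. This proves \eqref{L2}.

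Finally, suppose that no component of $a:=(q-1)t+b$ vanishes. Then $t+aR$ is open, and
$$\phi(t+as)=t+a(qs+1).$$
Since $q\equiv1\pmod{d^2}$, the integer $(q^n-1)/(q-1)$ has the same $\ell$-adic valuation as $n$ for all $\ell\mid d$. So $s\mapsto qs+1$ is a single cycle on each $\Z/d^i\Z$. Consequently, at each height, $\phi$ is transitive on the vertices lying on branches of $t+aR$. Choose a vertex $y$ on $t$ so that all branches through $y$ belong to $t+aR$. The least positive power of $\phi$ fixing $y$ is transitive on every level of $T_y$. This proves \eqref{L1}.
\end{proof}

\begin{lemma}\label{transitive}
There is an integer $N_1$ such that every vertex of height at least $N_1$ is $G_K$-conjugate to a cyclic vertex. In particular, Hypothesis~\ref{C1} of Lemma~\ref{criterion} holds at these vertices.
\end{lemma}

\begin{proof}
By compactness, it is enough to show that every branch passes through a conjugate of a cyclic vertex. If this fails, then by Lemma~\ref{local} some $G_K$-orbit $O$ of branches is contained in $B_1\cup\dots\cup B_J$.

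Let $O_k$ be the set of vertices of height $k$ on branches of $O$. It is a single Galois orbit, so all vertices of $O_{k-1}$ have the same number $n_k$ of children in $O_k$. The vertices along a branch are distinct algebraic numbers of bounded Weil height. By Northcott's theorem, $|O_k|\rightarrow\infty$. Thus $n_k\geq2$ for infinitely many $k$. For these $k$, let $Z_k$ be the set of sibling pairs contained in $O_k$.

Let $A_{j,k}\subseteq O_k$ be the set of vertices on branches of $O\cap B_j$, and put $a_{j,k}=|A_{j,k}|/|O_k|$. Let $E_{j,k}$ be the set of vertices in $O_k\setminus A_{j,k}$ whose parent is in $A_{j,k-1}$. Then
$$|E_{j,k}|/|O_k|=a_{j,k-1}-a_{j,k}.$$
So the sequence $(a_{j,k})_k$ is non-increasing, and these differences tend to $0$.

The parent of a pair in $Z_k$ lies in $A_{j,k-1}$ for some $j$. If $k>N_0$ and the pair is adjacent, then one of its members lies in $E_{j,k}$, by Lemma~\ref{local}\eqref{L2}. Each vertex of $O_k$ is the first member of exactly $n_k-1$ pairs, and the second member of as many. Hence the proportion of adjacent pairs in $Z_k$ is at most
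$$2\sum_{j=1}^J(a_{j,k-1}-a_{j,k}).$$
This tends to $0$, contradicting Lemma~\ref{adjacent}.
\end{proof}

\begin{lemma}\label{primitive}
Hypothesis~\ref{C2} of Lemma~\ref{criterion} holds at all vertices of sufficiently large height.
\end{lemma}

\begin{proof}
Let $y$ have height $k\geq\max\{N_0,N_1\}$. The group $G_{K(y)}$ is transitive on the children of $y$. Suppose it is imprimitive, and let $Z$ be the $G_K$-orbit of a sibling pair contained in a proper block. Every pair in $Z$ lies in a proper block for the stabilizer of its parent. By Lemma~\ref{local}\eqref{L3}, the parent of an adjacent pair in $Z$ is not cyclic.

The parents of the pairs in $Z$ are distributed uniformly over the orbit of $y$. By Lemma~\ref{transitive}, this orbit has at least $d^{k-N_1}$ elements. So the proportion of adjacent pairs in $Z$ is at most $d^{N_1}\nu_k$, where $\nu_k$ is the proportion of vertices of height $k$ which are not cyclic. The sequence $\nu_k$ decreases to the measure of the set of branches with no cyclic vertex, which is $0$ by Lemma~\ref{local}\eqref{L1}. Lemma~\ref{adjacent} now shows that such vertices $y$ occur for only finitely many $k$.
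\end{proof}

\begin{remark}
Lemmas~\ref{adjacent}--\ref{primitive} use only \eqref{H1} and \eqref{H2}. Lemma~\ref{transitive} shows that $f^{\circ k}-\alpha$ has at most $d^{N_1}$ irreducible factors, so $(f,\alpha)$ is eventually stable. Hypothesis \eqref{H2} alone does not imply this: Tucker and Zhu observed that $X^{6^k}+1$ has $k+1$ irreducible factors over $\Q$ \cite{TZ}.
\end{remark}

We return to the union $T$ of the trees $T_{\alpha_i}$ and look for markers. Let $L$ be a finite extension of $K$. Call a prime $\q$ of $L$ \emph{good} if its residue characteristic exceeds $d$, the points $\alpha_i$ and the coefficients of $f$ are $\q$-integral, the leading coefficient of $f$ is a $\q$-unit, and distinct critical points of $f$ are incongruent in $\overline{L}_\q$. All but finitely many primes are good. The next lemma does not use the normalizations made at the start of this section.

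\begin{lemma}\label{marker}
Let $\gamma\in L$ be a critical point of local degree $2$, let $k\geq 1$, and let $\q$ be a good prime of $L$. Assume that:
\begin{enumerate}
\item\label{M1} the valuation $v_\q(f^{\circ k}(\gamma)-\alpha_1)$ is odd, and
\item\label{M2} if $c$ is a critical point of even local degree and $f^{\circ j}(c)\equiv\alpha_i$ in $\overline{L}_\q$ with $1\leq j\leq k$, then $(c,j,i)=(\gamma,k,1)$.
\end{enumerate}
Then some element of the inertia group at $\q$ acts on $T$ as a $k$-marker. Its support lies in $T_{\alpha_1}$ and consists of vertices congruent to $f(\gamma)$.
\end{lemma}

\begin{proof}
Let $E$ be the maximal unramified extension of $L_\q$, and extend $v=v_\q$ to $\overline{E}$. All vertices and critical points are integral. Inertia permutes the critical points and preserves their residues, so they lie in $E$.

Let $x$ be a vertex with parent $y$. If $x$ is not congruent to a critical point, then $E(x)=E(y)$ by Hensel's lemma. Suppose instead that $x$ is congruent to a critical point $c$ of local degree $e$. Write $f(X)-f(c)=(X-c)^eh(X)$. Since $\q$ is good, $h$ has integral coefficients and $h(c)$ is a unit. Thus exactly $e$ children of $y$ are congruent to $c$. We claim that
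\begin{equation}\label{kummer}
E(x)=E(y,z),\qquad\text{where } z^e=y-f(c).
\end{equation}
The unit $h(x)$ is an $e$-th power in $E(x)$, so $z\in E(x)$. Conversely, the polynomial $z^{-e}(f(c+zX)-y)$ reduces to $h(c)X^e-1$. By Hensel's lemma, all $e$ children congruent to $c$ lie in $E(y,z)$. This proves \eqref{kummer}. In particular, $[E(x):E(y)]$ divides $e$.

It follows that the vertices of height at most $k$ generate a tame, and hence cyclic, extension of $E$. Let $\tau$ be an element of inertia whose image generates the Sylow $2$-subgroup of its Galois group. Then $\tau$ fixes one of these vertices exactly when the vertex has odd degree over $E$.

By Assumption~\ref{M2}, a vertex of height $j$, with $1\leq j\leq k$, can be congruent to a critical point of even local degree only if $j=k$, the vertex lies in $T_{\alpha_1}$, and the critical point is $\gamma$. So every vertex of height less than $k$ has odd degree, and $\tau$ acts as an element of $\Gamma(k-1)$.

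Let $y$ have height $k-1$. The rational number $v(y-f(\gamma))$ has odd denominator, so it has a well-defined parity. By \eqref{kummer}, if it is odd, then $\tau$ exchanges the two children of $y$ congruent to $\gamma$ and fixes the others. If it is even, then $\tau$ fixes all children of $y$. Thus the support $\Sigma$ of $\tau$ consists of the $y$ for which this valuation is odd. These vertices lie in $T_{\alpha_1}$ and are congruent to $f(\gamma)$. Moreover,
$$\sum_{f^{\circ(k-1)}(y)=\alpha_1}v(f(\gamma)-y)=v(f^{\circ k}(\gamma)-\alpha_1),$$
so $|\Sigma|$ is odd by Assumption~\ref{M1}.

It remains to see that $\Sigma$ is sparse. For $1\leq j\leq k-1$, every vertex $x$ of height $j$ with $T_x\cap\Sigma\neq\emptyset$ is congruent to $f^{\circ(k-j)}(\gamma)$. If all $d$ children of some vertex had this property, they would be congruent to a critical point of local degree $d$. That point would be the only critical point of $f$, and so would equal $\gamma$. But no vertex of height $j$ is congruent to $\gamma$.
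\end{proof}

\begin{lemma}\label{new prime}
For every vertex $u$ of $T$, the image of $G_K$ contains a $k$-marker above $u$ for all sufficiently large $k$.
\end{lemma}

\begin{proof}
We may assume that $u\in T_{\alpha_1}$. Let $M$ be its height, and let $L$ be generated over $K$ by the vertices of height $M$. Consider the following numbers:
\begin{itemize}
\item the differences of distinct vertices of height $M$ in $T_{\alpha_1}$;
\item the differences $f^{\circ j}(c)-\alpha_i$, for $c$ a preperiodic critical point and $j\geq1$;
\item the differences $f^{\circ j}(\alpha_i)-\alpha_1$, for $j\geq0$ and $(j,i)\neq(0,1)$.
\end{itemize}
By the hypotheses of Theorem~\ref{open}, these are non-zero and finite in number. Let $S$ be a finite set of primes of $L$ such that all of them are $S$-units, every prime outside $S$ is good, and the ring of $S$-integers is a principal ideal domain.

Let $k\geq M+2$, and suppose that the non-zero $S$-integer $f^{\circ(k-M)}(\gamma)-u$ has even valuation at every prime outside $S$. Then $f^{\circ(k-M-2)}(\gamma)$ is the $X$-coordinate of an $S$-integral point on one of the curves
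$$\delta Y^2=f^{\circ2}(X)-u,$$
where $\delta$ runs over a finite set of representatives for the $S$-units modulo squares. The right side has distinct roots and degree at least $4$. By Siegel's theorem \cite[Theorem~IX.4.3]{Silverman}, each curve has finitely many $S$-integral points. Since $\gamma$ wanders, only finitely many $k$ arise in this way.

So for all large $k$ there is a prime $\q\notin S$ at which $f^{\circ(k-M)}(\gamma)-u$ has odd valuation. The other vertices of height $M$ in $T_{\alpha_1}$ are incongruent to $u$, so $f^{\circ k}(\gamma)-\alpha_1$ has the same valuation. This is Assumption~\ref{M1} of Lemma~\ref{marker}.

For Assumption~\ref{M2}, suppose that $f^{\circ j}(c)\equiv\alpha_i$, where $1\leq j\leq k$ and $c$ has even local degree. By the choice of $S$, the point $c$ wanders, and so $c=\gamma$ by \eqref{H3}. Then $f^{\circ(k-j)}(\alpha_i)\equiv\alpha_1$, which forces $j=k$ and $i=1$.

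Lemma~\ref{marker} gives a $k$-marker. The ancestor of height $M$ of any vertex in its support is congruent to $f^{\circ(k-M)}(\gamma)$, and therefore equals $u$.
\end{proof}

Lemmas~\ref{transitive}, \ref{primitive} and~\ref{new prime} supply the hypotheses of Lemma~\ref{criterion}\eqref{Ca}. This completes the proof of Theorem~\ref{open}.

\section{From Open to Surjective}\label{sec 4}

The arguments of Section~\ref{sec 3} say nothing about the first levels of the tree. To prove Theorem~\ref{density}, we replace equidistribution by a height estimate, and Siegel's theorem by congruences. Both replacements work at every level. We no longer make the normalizations of Section~\ref{sec 3}.

We start with the assertions about the family \eqref{family} made in the introduction.

\begin{lemma}\label{admissible}
If $d\geq4$, every monic $g\in K[X]$ of degree $m$ outside a thin set is admissible. If $d\leq3$, then $g=1$ is admissible unless $d$ is a square in $K$. The conjugacy classes of the polynomials $\lambda F_g$ form a family of dimension $\lfloor d/2\rfloor$.
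\end{lemma}

\begin{proof}
Apart from the condition on $1-\gamma_g$, admissibility is a Zariski open condition on $g$. This open set is not empty. Indeed, for $g=X^m$ we have $\gamma_g=(d-1)/d$ and $F_g=X^{d-1}(X-1)$. The monodromy group of this polynomial is transitive and contains a $(d-1)$-cycle, so it is doubly transitive. Here $1-\gamma_g=1/d$, which settles the case $d\leq3$.

Let $d\geq4$, and put $n=\epsilon+2m-2$. On the line $g=X^{m-1}(X-s)$, we have
$$1-\gamma_g=\frac{\int_0^1x^n(1-x)(x-s)^2\,dx}{\int_0^1x^n(x-s)^2\,dx}.$$
The numerator and denominator are real quadratics in $s$ without real roots. They attain their minima at $(n+1)/(n+3)$ and $(n+1)/(n+2)$ respectively, so they are not proportional. Their quotient therefore has simple zeros. Hence $1-\gamma_g$ is not a square in the function field over $\Kbar$ of the space of polynomials $g$, and it takes square values only on a thin set.

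A polynomial has finitely many pairs consisting of a fixed point and another preimage of that point. So only finitely many of its conjugates send both $0$ and $1$ to $0$. Also, for $\lambda\neq0$, each polynomial $\lambda F_g$ arises from finitely many pairs $(\lambda,g)$. The family thus has dimension $m+1=\lfloor d/2\rfloor$ in moduli.
\end{proof}

Fix an admissible $g$, and write $F=F_g$ and $\gamma=\gamma_g$. The point $\gamma$ has local degree $2$, and the only other critical point which can have even local degree is $0$. Since $F(\gamma)\neq0=F(0)$, an odd power of the local monodromy around $F(\gamma)$ is a transposition. Together with \eqref{H1}, this shows that the geometric monodromy group of $F$ is $S_d$.

Let $S$ be a finite set of rational primes, containing those which are at most $d$ and those which ramify in $K$. Enlarge it so that the ring $\mathcal{O}_S$ of $S$-integers of $K$ is a principal ideal domain containing $\gamma$ and the coefficients of $F$, the numbers $\gamma-1$ and $F(\gamma)$ are units in $\mathcal{O}_S$, and distinct critical points of $F$ are incongruent above every prime outside $S$.

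Let $\lambda$ be a non-zero integer and put $f=\lambda F$. Write $|\lambda|=\lambda_1\lambda_2$, where $\lambda_1$ is the product of the primes outside $S$ which divide $\lambda$ exactly once. All constants below may depend on $K$, $F$ and $S$, but not on $\lambda$.

We will need a bound for preperiodic points. For each place $v$ of $\Q$, choose $C_v\geq1$ with the following property, for every absolute value $|\cdot|$ of $\Kbar$ above $v$. If $|x|>C_v$, then $|F(x)|=|x|^d$ when $v$ is finite, and $|F(x)|\geq|x|^d/2$ when $v$ is infinite. We take $C_\infty\geq2$, and $C_p=1$ for $p\notin S$. When $|x|>C_v\max\{1,|\lambda|_v^{-1}\}$, we then have $|f(x)|>|x|$. Therefore every preperiodic point $x$ of $f$ satisfies
\begin{equation}\label{escape}
|x|\leq C_v\max\{1,|\lambda|_v^{-1}\}.
\end{equation}

\begin{lemma}\label{uniform}
There is a constant $C>0$ with the following property. If
\begin{equation}\label{large}
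\log\lambda_1>C(1+\log\lambda_2),
\end{equation}
then $1$ is not postcritical for $f$, and the image of $\rho_{f,1}$ satisfies Hypotheses~\ref{C1} and~\ref{C2} of Lemma~\ref{criterion} with $N=0$.
\end{lemma}

\begin{proof}
Let $|\cdot|$ be any absolute value of $\Kbar$ above a prime $p\mid\lambda_1$, and let $v$ be the corresponding valuation with $v(p)=1$. Suppose $|y|\geq1$, and put $w=y/\lambda$, so that $|w|>1$. The preimages of $y$ under $f$ are the roots of $F(X)-w$. If $z^d=w$, then $z^{1-d}(F(z+X)-w)$ has integral coefficients and reduces to a linear polynomial with leading coefficient $d$. So the relation
\begin{equation}\label{close}
|x-z|\leq1
\end{equation}
matches the preimages $x$ of $y$ bijectively with the $d$-th roots $z$ of $w$. In particular, $v(x)=(v(y)-1)/d$. By induction, every root of $f^{\circ k}-1$ has valuation
$$-\frac{1+d+\dots+d^{k-1}}{d^k}.$$
This fraction is in lowest terms. Hence $f^{\circ k}-1$ is irreducible over the maximal unramified extension of $\Q_p$, and splits over its cyclic, tame extension of degree $d^k$. It follows that $1$ is not postcritical, and that a lift of a generator of tame inertia is transitive on every level of $T_1$. Its powers give Hypothesis~\ref{C1} at every vertex.

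Suppose Hypothesis~\ref{C2} fails at a vertex $y$. Let $B$ be a block of children of $y$ of size $b$, where $1<b<d$. Put
$$t:=\sum_{x\in B}x,\qquad w:=y/\lambda.$$
Consider again any absolute value above a prime dividing $\lambda_1$. Some element of its inertia group fixes $y$ and permutes the children of $y$ cyclically. Under \eqref{close}, the block $B$ therefore corresponds to a coset of the group of $b$-th roots of unity. Such a coset sums to $0$, so $|t|\leq1$. We also have $|w|\geq|\lambda|^{-1}$. At all other places we bound $t$ by \eqref{escape}. For the absolute logarithmic Weil height, this gives
\begin{equation}\label{heights}
h(t)\leq\log\lambda_2+O(1),\qquad h(w)\geq\log\lambda_1.
\end{equation}

On the other hand, let $W$ and $Z$ be indeterminates, and define
$$\Psi_b(Z,W):=\prod_{B'}\Big(Z-\sum_{x\in B'}x\Big)\in K[Z,W],$$
where $B'$ runs over the $b$-element sets of roots of $F(X)-W$. No sum over such a set lies in $\Kbar$. If one did, it would be fixed by the geometric monodromy group $S_d$, and exchanging a root in $B'$ with a root outside $B'$ would show that the two are equal. Thus $\Psi_b(t,W)$ is a non-zero polynomial in $W$. It vanishes at $w$, and its coefficients are values at $t$ of fixed polynomials. So $h(w)=O(1+h(t))$, with a constant independent of $\lambda$ and $y$. By \eqref{heights}, this contradicts \eqref{large} when $C$ is large.
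\end{proof}

\begin{lemma}\label{nonsquare}
For a set of integers $\lambda$ of density one, the following holds. For every $k\geq1$, the number $f^{\circ k}(\gamma)-1$ has odd valuation at some prime of $K$ not lying above $S$.
\end{lemma}

\begin{proof}
If the assertion fails for $k$, then $\delta(f^{\circ k}(\gamma)-1)$ is a square for some $\delta$ in a fixed finite set of representatives of $\mathcal{O}_S^\times$ modulo squares. It is enough to fix $\delta$ and show that this happens for some $k\geq 1$ only when $\lambda$ lies in a set of density zero.

Since $1-\gamma$ is not a square in $K$, at least one of $-\delta$ and $\delta(\gamma-1)$ is not a square. In the first case put $\beta=0$, and otherwise put $\beta=\gamma$. Then $\delta(\beta-1)$ is not a square. Let $\q$ be a prime not above $S$. If
\begin{equation}\label{congruence}
\lambda\equiv\beta/F(\gamma)\pmod\q,
\end{equation}
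then $f(\gamma)\equiv\beta$ and $f(\beta)\equiv\beta$. Consequently,
$$\delta(f^{\circ k}(\gamma)-1)\equiv\delta(\beta-1)\pmod\q\qquad\text{for all }k\geq1.$$

Let $\mathcal{Q}$ be the set of rational primes $q\notin S$ lying below a prime $\q$ of degree one modulo which $\delta(\beta-1)$ is not a square. By the Chebotarev density theorem, $\sum_{q\in\mathcal{Q}}1/q$ diverges. For each $q\in\mathcal{Q}$, condition \eqref{congruence} defines a residue class modulo $q$, and for $\lambda$ in that class none of the numbers $\delta(f^{\circ k}(\gamma)-1)$ is a square. The integers avoiding all of these classes have upper density at most $\prod_{q\in\mathcal{Q}}(1-1/q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
We first note that \eqref{large} holds on a set of density one. The integer $\lambda_2$ is a product of a squarefull number and powers of primes in $S$, and the reciprocals of all such integers have a finite sum. So the upper density of the $\lambda$ with $\lambda_2>Y$ tends to $0$ as $Y\rightarrow\infty$. Among the $\lambda$ with $\lambda_2\leq Y$, only finitely many violate \eqref{large}.

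Now let $\lambda$ satisfy \eqref{large} and the conclusion of Lemma~\ref{nonsquare}, with $|\lambda|$ large. Hypothesis \eqref{H1} holds for $f$ because it holds for $F$. If $\mu^{d-1}=\lambda$, then the conjugate
$$\mu f(X/\mu)=\mu^dF(X/\mu)$$
is congruent to $X^d$ at each prime above a prime factor of $\lambda_1$. This is \eqref{H2}. Since $|\lambda|$ is large, $f(\gamma)=\lambda F(\gamma)$ violates \eqref{escape} at the infinite place, and so $\gamma$ wanders. The point $0$ is fixed, so \eqref{H3} holds.

For $k\geq1$, let $\q$ be a prime given by Lemma~\ref{nonsquare}. It does not divide $\lambda$, since otherwise $f^{\circ k}(\gamma)\equiv0$. So $\q$ is good, and Assumption~\ref{M1} of Lemma~\ref{marker} holds with $L=K$ and $\alpha_1=1$. The orbit of $0$ never meets $1$ modulo $\q$. If $f^{\circ j}(\gamma)\equiv1$ for some $j<k$, then $f^{\circ k}(\gamma)\equiv0$, which is false. So Assumption~\ref{M2} holds as well, and the image of $\rho_{f,1}$ contains a $k$-marker. By Lemma~\ref{uniform} and Lemma~\ref{criterion}\eqref{Cb}, the representation $\rho_{f,1}$ is surjective.
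\end{proof}

\end{document}
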